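\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\tr}{tr}

\title{A Gaussian proof of the Giannopoulos--Milman $M$-estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulos and E.~Milman bounded the covering numbers, the diameters of sections and the
mean-norm of a centrally-symmetric convex body $K\subset\R^n$ by the volumes of its sections and
projections. We give a short proof of these estimates, in which one determinant maximization
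replaces Pisier's regular $M$-ellipsoids and the theorems of Carl, Dudley and Bourgain--Milman.
For the application to isotropic bodies even this step may be skipped. A direct argument shows that
\[
\sqrt n\,M(K)\ls C\log(e+n)\sum_{k=1}^n\frac{1}{\sqrt k\,v_k^-(K)},
\]
where $v_k^-(K)$ is the least volume-radius of a $k$-dimensional projection of $K$, and their
isotropic estimate follows at once.
\end{abstract}

\section{Introduction}

In this note a ``body'' is a centrally-symmetric convex body in $\R^n$. Given a body $K$, with norm
$\|\cdot\|_K$, support function $h_K$ and polar $K^\circ$, its mean-norm and mean-width are the
averages
\[
M(K)=\int_{S^{n-1}}\|x\|_K\,dx,\qquad M^*(K)=\int_{S^{n-1}}h_K(x)\,dx=M(K^\circ)
\]
with respect to the uniform probability measure. The volume-radius of a $k$-dimensional convex set
$D$ is $\vrad(D)=(|D|/|B_2^k|)^{1/k}$. We are interested in what can be said about $K$ from the
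parameters
\[
w_k(K)=\sup_{E\in G_{n,k}}\vrad(K\cap E),\qquad v_k^-(K)=\inf_{E\in G_{n,k}}\vrad(P_EK).
\]
Here $G_{n,k}$ is the set of $k$-dimensional subspaces, $P_E$ is the orthogonal projection onto
$E$, and we put $B_E=B_2^n\cap E$. We write $N(K,D)$ for the least number of translates of $D$
needed to cover $K$, and $e_k(K)=\inf\{t>0:N(K,tB_2^n)\ls2^k\}$. The letters $c,C,C_0,\dots$ stand
for positive universal constants. Finally, set
\[
\beta_k=\frac nk\log\Big(e+\frac nk\Big).
\]
The general results of Giannopoulos and E.~Milman \cite{GM}, which refine a theorem of V.~Milman
and Pisier \cite{MP}, are the following.

\begin{theorem}[Giannopoulos--Milman]\label{thm:main}
Let $K$ be a body in $\R^n$.
\begin{enumerate}
\item[(i)] For every integer $k\gr1$,
\[
e_k(K)\ls C\beta_k\max_{1\ls j\ls\min(k,n)}2^{-\frac{k}{3j}}\,w_j(K).
\]
\item[(ii)] For every integer $1\ls k\ls n/2$ there are $F,F'\in G_{n,n-2k}$ with
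\[
K\cap F\subseteq C\beta_k\,w_k(K)\,B_F,\qquad
P_{F'}K\supseteq\frac{v_k^-(K)}{C\beta_k}\,B_{F'}.
\]
\item[(iii)] If $K\supseteq rB_2^n$, then
\[
\sqrt n\,M(K)\ls C\sum_{k=1}^n\frac1{\sqrt k}\min\Big(\frac1r,\frac{\beta_k}{v_k^-(K)}\Big).
\]
\end{enumerate}
\end{theorem}

Their motivation came from isotropic bodies, that is, bodies of volume $1$ whose uniform measure
has covariance $L_K^2I$ for some number $L_K>0$. Improving on \cite{GSTV}, they deduced:

\begin{theorem}[Giannopoulos--Milman]\label{thm:iso}
Every isotropic body $K$ in $\R^n$ satisfies
\[
M(K)\ls\frac{C\log^{2/5}(e+n)}{n^{1/10}L_K}.
\]
\end{theorem}

The proofs in \cite{GM} rest on Pisier's regular $M$-ellipsoids \cite{Pisier}, which are
constructed by complex interpolation. They also use Carl's theorem, Dudley's entropy bound and the
Bourgain--Milman inequality. Other constructions of regular positions have appeared since.
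E.~Milman and Yifrach \cite{MY} combine interpolation with a fixed point theorem, and Paouris and
Pathak \cite{PP} obtain optimal regularity by stochastic localization in Bobkov's position
\cite{Bobkov}.

The bound of Theorem~\ref{thm:iso} has been superseded. Klartag and Lehec \cite{KL} proved that
$L_K\ls C$. The sharp estimate $M(K)\ls C\sqrt{\log(e+n)/n}$ follows from the stochastic
localization argument of Bizeul and Klartag \cite{BK} and a recent bound on third moments; see
\cite{Bizeul}. The simplest earlier route to Theorem~\ref{thm:iso} that we know is due to
Brazitikos and Pandis \cite{BP}. They obtain $M(K)\ls C\log(e+n)/\sqrt n$ from the slicing theorem,
by estimating the curvature of a dyadic aggregate of centroid bodies.

Our purpose is to prove Theorems~\ref{thm:main} and~\ref{thm:iso} by more elementary means. We
start with an inequality that needs no special position and no auxiliary body.

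\begin{theorem}\label{thm:quick}
Every body $K$ in $\R^n$ satisfies
\[
\sqrt n\,M(K)\ls C\log(e+n)\sum_{k=1}^n\frac1{\sqrt k\,v_k^-(K)}.
\]
\end{theorem}

This is proved in Section~\ref{sec:first}. Combined with Klartag's bound on the isotropic constant
\cite{Klartag}, which was already available to \cite{GM}, it gives
$M(K)\ls C\log(e+n)/(n^{1/4}L_K)$ for isotropic $K$, and hence Theorem~\ref{thm:iso}.

Theorem~\ref{thm:main} is more delicate, since it loses no logarithm when $k$ is proportional to
$n$. For it we consider $K$-valued functions on Gaussian space of the form $T(x+u(x))$, where $u$
has no constant or linear part and $\|u\|_2\ls\Lambda$, and we maximize $|\det T|$. The constraint
forces a small dilate of $T^{-1}K$ to have large Gaussian measure, while maximality forces
$T^{-1}K\cap\Lambda B_2^n$ to have small mean-width (Section~\ref{sec:position}). All three parts
of Theorem~\ref{thm:main} are read off from these facts in Section~\ref{sec:estimates}.

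Several of the ideas are borrowed. Maximizing a determinant goes back to Lewis \cite{Lewis} and to
the $\ell$-position of Figiel and Tomczak-Jaegermann \cite{FT}; to our knowledge the constraint on
$u$ is new. Lemma~\ref{lem:linear} is the argument behind Pisier's $K$-convexity estimate
\cite[Chapter~2]{Pisier-book}, with the error term retained. The proof of Theorem~\ref{thm:quick}
is a variant of the trace duality argument of \cite{MP} (see \cite[Chapter~9]{Pisier-book}), and
the trace of a Hessian is also estimated in \cite{BP}. The small-ball iteration in
Section~\ref{sec:position} is in the spirit of Li and Linde \cite{LL}, and the passage from
mean-widths of truncations to covering numbers is also used in \cite{PP}. Once the ellipsoid is
found, we cover it and discard its longest axes as in \cite{GM}.

\section{Notation and Gaussian preliminaries}\label{sec:prelim}

Let $G,G'$ be independent standard Gaussian vectors in $\R^n$, with law $\gamma_n$, and let
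$\gamma_H$ be the standard Gaussian measure on a subspace $H$. For a compact set $D$ put
$\ell^*(D)=\E h_D(G)$. This functional is additive under Minkowski addition, and
$\ell^*(SD)\ls\|S\|_{op}\,\ell^*(D)$ for every matrix $S$. For a body,
$\ell^*(D)=\E|G|\cdot M^*(D)$, and $c\sqrt n\ls\E|G|\ls\sqrt n$.

We use John's theorem and the following classical inequalities, valid for every body $D$; see
\cite{AGM,Pisier-book}.
\begin{itemize}
\item Anderson's inequality and the Gaussian shift inequality: for every subspace $H$ and every
$z\in\R^n$,
\begin{equation}\label{eq:gauss}
\gamma_n(D)\ls\gamma_H(D\cap H),\qquad\gamma_n(D+z)\gr e^{-|z|^2/2}\gamma_n(D).
\end{equation}
\item Sudakov's inequality: $\log N(D,tB_2^n)\ls C(\ell^*(D)/t)^2$ for all $t>0$.
\item The low-$M^*$ estimate \cite{PT}, needed only for Theorem~\ref{thm:main}(ii): for
$1\ls k\ls n$ there is $E\in G_{n,n-k}$ with $D\cap E\subseteq C_0k^{-1/2}\ell^*(D)B_E$.
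\item The Blaschke--Santal\'o inequality. Since $D^\circ\cap E$ is the polar of $P_ED$ in $E$, it
gives
\begin{equation}\label{eq:santalo}
w_k(D^\circ)\ls1/v_k^-(D).
\end{equation}
\end{itemize}

Let $f=\sum_{d\gr0}f_d$ be the Hermite expansion of $f\in L^2(\gamma_n;\R^n)$, and write
$\|f\|_2^2=\E|f(G)|^2$. The linear part of $f$ is $f_1(x)=Ax$, where $A=\E f(G)G^{\mathsf T}$. We
denote by $\cH$ the closed subspace of functions with $f_0=f_1=0$. For $|\rho|<1$, the
Ornstein--Uhlenbeck operator is
\[
U_\rho f(x)=\E f\big(\rho x+\sqrt{1-\rho^2}\,G\big)=\sum_{d\gr0}\rho^df_d(x).
\]
If $f$ takes values in a body (almost everywhere, as always), then so does $U_\rho f$. If
$u\in\cH$, then $\|U_\rho u\|_2\ls\rho^2\|u\|_2$.

The main example is $\nabla h_D$ for a body $D$. It is odd and $D$-valued, so
\begin{equation}\label{eq:grad}
\nabla h_D(x)=A_Dx+v(x),\quad v\in\cH,\qquad
\tr A_D=\E\langle\nabla h_D(G),G\rangle=\ell^*(D).
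\end{equation}
The matrix $A_D$ is symmetric, being the Hessian at $0$ of $x\mapsto\E h_D(x+G)$. It is positive
definite: for $\theta\neq0$ we have
$\langle A_D\theta,\theta\rangle=\E\,\partial_\theta h_D(G)\langle G,\theta\rangle>0$, because
$\partial_\theta h_D$ is non-decreasing and non-constant on each line with direction $\theta$.

\section{A first $M$-estimate}\label{sec:first}

Our first lemma says that the linear part of a $K$-valued function is nearly $K$-valued.

\begin{lemma}\label{lem:linear}
Suppose that $f(x)=Ax+u(x)$, with $u\in\cH$, takes values in a body $K$. For every integer $m\gr1$
we can write $Ax=y(x)+z(x)$, where $y$ takes values in $4mK$ and
$\|Sz\|_2\ls2^{-m-1}\|Su\|_2$ for every matrix $S$.
\end{lemma}

\begin{proof}
By Bernstein's inequality, $|p'(0)|\ls4m\max_{[-1/4,1/4]}|p|$ for every polynomial $p$ of degree at
most $m$. By the Hahn--Banach theorem there is a signed measure $\nu$ on $[-1/4,1/4]$, of total
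variation at most $4m$, with $\int p\,d\nu=p'(0)$ for all such $p$. Its moments of order $d>m$
satisfy $|\nu_d|\ls m4^{-m}\ls2^{-m-1}$. The function
\[
y=\int U_\rho f\,d\nu(\rho)=Ax+\sum_{d>m}\nu_du_d
\]
takes values in $4mK$, and the bound on $z=Ax-y$ follows by orthogonality.
\end{proof}

The second lemma turns Gaussian measure into volume of sections. When a positive definite matrix
$T$ is under discussion, $s_1\gr\dots\gr s_n$ are its eigenvalues and $H_j$ is the span of the
first $j$ vectors of a corresponding orthonormal eigenbasis.

\begin{lemma}\label{lem:volume}
If $T$ is positive definite, $K$ is a body and $\Prob(TG\in K)\gr p>0$, then
\[
s_j\ls(s_1\cdots s_j)^{1/j}\ls\sqrt{e/j}\;p^{-1/j}\,w_j(K),\qquad j=1,\dots,n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} and the bound $|B_2^j|\ls(2\pi e/j)^{j/2}$,
\[
p\ls\gamma_{H_j}(T^{-1}K\cap H_j)\ls\frac{|K\cap H_j|}{(2\pi)^{j/2}s_1\cdots s_j}
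\ls\Big(\frac ej\Big)^{j/2}\frac{w_j(K)^j}{s_1\cdots s_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quick}]
Let $D=K^\circ$ and write $\nabla h_D=A_Dx+v$ as in \eqref{eq:grad}. John's theorem gives a matrix
$S$ with $\|x\|_D\ls|Sx|\ls\sqrt n\,\|x\|_D$, so that $\|Sv\|_2\ls\|S\nabla h_D\|_2\ls\sqrt n$.
Lemma~\ref{lem:linear} with $m=\lceil\log_2(e+n)\rceil$ yields $\E\|A_DG\|_D\ls4m+1\ls5m$. Hence
$\Prob(A_DG\in10mD)\gr1/2$. Applying Lemma~\ref{lem:volume} to $T=A_D$ and summing,
\[
\ell^*(D)=\tr A_D=\sum_{j=1}^ns_j\ls Cm\sum_{j=1}^n\frac{w_j(D)}{\sqrt j}.
\]
It remains to use \eqref{eq:santalo}.
\end{proof}

A reader interested only in Theorem~\ref{thm:iso} may now turn to Section~\ref{sec:iso}.

\section{An extremal position}\label{sec:position}

The next statement is our substitute for Pisier's theorem.

\begin{proposition}\label{prop:position}
For every body $K$ in $\R^n$ and every $\Lambda>0$ there is a positive definite matrix $T$ such
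that $L=T^{-1}K$ satisfies:
\begin{enumerate}
\item[(a)] $\gamma_n(12mL)\gr\exp(-4^{1-m}\Lambda^2)$ for every integer $m\gr1$;
\item[(b)] $\ell^*(L\cap rB_2^n)\ls2n\sqrt{r/\Lambda}$ for every $r\gr\Lambda$;
\item[(c)] $\log N(L,\Lambda B_2^n)\ls C_1n^2/\Lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a matrix $T$ \emph{admissible for $K$} if there is $u\in\cH$ with $\|u\|_2\ls\Lambda$ such
that $T(x+u(x))$ takes values in $K$. The admissible matrices are linear parts of $K$-valued
functions, so they form a bounded set. This set is closed, because the balls of $\cH$ are weakly
compact and the $K$-valued functions form a weakly closed set. It contains a small positive
multiple of $I$. Indeed, for large $t$ a suitable multiple of the bounded function
$x\mathbf 1_{\{|x|\ls t\}}$ has the form $x+u(x)$ with $u\in\cH$ and $\|u\|_2\ls\Lambda$.

Choose an admissible $T$ with maximal $|\det T|$, and let $L=T^{-1}K$. Then there is an $L$-valued
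function
\[
f(x)=x+u(x),\qquad u\in\cH,\quad\|u\|_2\ls\Lambda,
\]
and every matrix admissible for $L$ has determinant at most $1$. We verify (a)--(c) for this $L$.
These properties are invariant under orthogonal maps, so by polar decomposition $T$ can afterwards
be taken positive definite.

\smallskip
(a) Apply Lemma~\ref{lem:linear} to $f$. It gives $x=y(x)+z(x)$ with $y\in4mL$ and
$\|z\|_2^2\ls4^{-m-1}\Lambda^2$. The vector
\[
\tfrac13G'+\tfrac{\sqrt8}3G=\tfrac13\big(G'+\sqrt8\,z(G)\big)+\tfrac{\sqrt8}3\,y(G)
\]
is standard Gaussian. It lies in $(8m+4)L\subseteq12mL$ whenever $G'+\sqrt8\,z(G)\in12(m+1)L$.
Conditioning on $G$ and using \eqref{eq:gauss} and Jensen's inequality, we get
\[
\gamma_n(12mL)\gr\gamma_n(12(m+1)L)\;\E e^{-4|z(G)|^2}
\gr\gamma_n(12(m+1)L)\,e^{-4^{-m}\Lambda^2}.
\]
Since $\gamma_n(tL)\to1$ as $t\to\infty$, iteration proves (a).

\smallskip
(b) Put $D_r=L\cap rB_2^n$ and $\rho=\sqrt{\Lambda/r}\ls1$. Write $g=\nabla h_{D_r}=Ax+v$ as in
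\eqref{eq:grad}; then $\|v\|_2\ls\|g\|_2\ls r$. For $0<\sigma<1$, the function
\[
\sigma U_\sigma f+(1-\sigma)U_{\sigma\rho}\,g=S_\sigma x+q(x)
\]
takes values in $L$. Here $S_\sigma=\sigma^2I+\sigma(1-\sigma)\rho A$, and $q\in\cH$ satisfies
\[
\|q\|_2\ls\sigma^3\Lambda+(1-\sigma)\sigma^2\rho^2r=\sigma^2\Lambda.
\]
As $A$ is positive definite, $\|S_\sigma^{-1}\|_{op}\ls\sigma^{-2}$, and so
$\|S_\sigma^{-1}q\|_2\ls\Lambda$. Thus $S_\sigma$ is admissible for $L$, and
\[
1\gr\det S_\sigma=1+(1-\sigma)(\rho\tr A-2n)+O\big((1-\sigma)^2\big).
\]
Letting $\sigma\to1$ gives $\ell^*(D_r)=\tr A\ls2n/\rho$.

\smallskip
(c) Two points of $L$ in the same translate of $rB_2^n$ differ by an element of $2D_r$. Hence
\begin{equation}\label{eq:net}
L\subseteq V_r+2D_r\quad\text{for some }V_r\subseteq L\text{ with }\#V_r\ls N(L,rB_2^n).
\end{equation}
By Sudakov's inequality and (b), for $r\gr\Lambda$,
\[
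\log N(L,\tfrac r2B_2^n)-\log N(L,rB_2^n)\ls\log N(2D_r,\tfrac r2B_2^n)\ls\frac{Cn^2}{r\Lambda}.
\]
Summing over $r=2\Lambda,4\Lambda,8\Lambda,\dots$ proves (c).
\end{proof}

\section{Covering, diameter and mean-width estimates}\label{sec:estimates}

Fix a body $K$ and an integer $k\gr1$. Apply Proposition~\ref{prop:position} with
$\Lambda=an/\sqrt k$, where the universal constant $a$ satisfies $a>2C_0$ and
$C_1/a^2\ls(\log2)/3$. With $D=L\cap\Lambda B_2^n$, parts (b) and (c) give
\begin{equation}\label{eq:upper}
\ell^*(D)\ls2n,\qquad N(L,\Lambda B_2^n)\ls2^{k/3}.
\end{equation}
Since $\Lambda^2/k=(an/k)^2$, part (a) gives $\Prob(TG\in12mK)\gr2^{-k/6}$ for some
$m\ls C\log(e+n/k)$. By Lemma~\ref{lem:volume}, for $j=1,\dots,n$,
\begin{equation}\label{eq:axes}
\Lambda s_j\ls\Lambda(s_1\cdots s_j)^{1/j}\ls C\beta_k\sqrt{k/j}\;2^{\frac k{6j}}\,w_j(K)
\ls C'\beta_k\,2^{\frac k{3j}}\,w_j(K).
\end{equation}
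From here on, only \eqref{eq:net}, \eqref{eq:upper} and \eqref{eq:axes} are used.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We cover the ellipsoid $\mathcal E=TB_2^n$ in the usual way. Let
\[
\delta=\max_{1\ls j\ls\min(k,n)}2^{-\frac{2k}{3j}}(s_1\cdots s_j)^{1/j},
\]
and let $p$ be the number of $i$ with $s_i>2\delta$. Then $p<k$, since otherwise
$\delta\gr2^{-2/3}s_k>\delta$. The section $\mathcal E'=\mathcal E\cap H_p$ contains
$2\delta B_{H_p}$. Comparing volumes, a maximal $4\delta$-separated subset of $\mathcal E'$ has at
most $s_1\cdots s_p/\delta^p\ls2^{2k/3}$ points. As
$\mathcal E\subseteq\mathcal E'+2\delta B_2^n$, we obtain
$N(\mathcal E,6\delta B_2^n)\ls2^{2k/3}$. By \eqref{eq:upper},
$N(K,\Lambda\mathcal E)\ls2^{k/3}$. Therefore $e_k(K)\ls6\Lambda\delta$, and \eqref{eq:axes}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By the low-$M^*$ estimate there is $E\in G_{n,n-k}$ such that $D\cap E$ has radius at most
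$2C_0n/\sqrt k<\Lambda$. By convexity, $L\cap E\subseteq\Lambda B_2^n$. Take any
$(n-2k)$-dimensional subspace $F$ of $T(E\cap H_k^\perp)$. Then
$K\cap F\subseteq\Lambda s_kB_F$, and $\Lambda s_k\ls C\beta_kw_k(K)$ by \eqref{eq:axes}. For the
second inclusion, apply the first one to $K^\circ$, take polars inside the subspace, and use
\eqref{eq:santalo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Suppose first that $K\subseteq RB_2^n$ and $k\ls n$. By \eqref{eq:net} and \eqref{eq:upper},
$K\subseteq V+2TD$ for a set $V\subseteq K$ of at most $2^{k/3}$ points. Since $TD\subseteq K$,
\[
K\subseteq V+2RB_{H_k}+2P_{H_k^\perp}TD.
\]
Now $\ell^*(V)\ls R\sqrt{2\log\#V}\ls R\sqrt k$, $\ell^*(B_{H_k})\ls\sqrt k$ and
$\|P_{H_k^\perp}T\|_{op}\ls s_k$. By \eqref{eq:upper} and \eqref{eq:axes},
\[
\ell^*(K)\ls3R\sqrt k+4ns_k\ls C\sqrt k\,\big(R+\beta_kw_k(K)\big).
\]
Applying this to $K^\circ$ and using \eqref{eq:santalo}, we find that if $K\supseteq rB_2^n$ then
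\begin{equation}\label{eq:onescale}
\sqrt n\,M(K)\ls C\sqrt k\,\Big(\frac1r+\frac{\beta_k}{v_k^-(K)}\Big)
\qquad\text{for every }k=1,\dots,n.
\end{equation}
Let $\Sigma$ be the sum in (iii), and let $k$ be the first index with $\beta_k/v_k^-(K)\ls1/r$. If
$k\gr2$, then $\Sigma\gr\sqrt{k-1}/r$ and \eqref{eq:onescale} gives the claim. If there is no such
index, then $\Sigma\gr\sqrt n/r\gr\sqrt n\,M(K)$. If $k=1$, then
$\Sigma\gr n/v_1^-(K)\gr nM(K)$, because $v_1^-(K)$ is the in-radius of $K$.
\end{proof}

\section{Isotropic convex bodies and $L_q$-centroid bodies}\label{sec:iso}

A probability measure is called isotropic if it is centered and its covariance matrix is $I$. By
Klartag's theorem \cite{Klartag}, the density of an isotropic log-concave probability measure on
$\R^k$ is at most $(Ck^{1/4})^k$.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $X$ be uniform on $K$ and let $E\in G_{n,k}$. The law of $P_EX/L_K$ is isotropic, is
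log-concave by the Pr\'ekopa--Leindler inequality, and is supported in $P_EK/L_K$. Hence
$|P_EK|^{1/k}\gr cL_Kk^{-1/4}$, and so $v_k^-(K)\gr cL_Kk^{1/4}$. Theorem~\ref{thm:quick} gives
\[
M(K)\ls\frac{C\log(e+n)}{\sqrt n\,L_K}\sum_{k=1}^nk^{-3/4}\ls\frac{C'\log(e+n)}{n^{1/4}L_K},
\]
which is stronger than the assertion.
\end{proof}

The estimate of \cite{GM} for centroid bodies follows from \eqref{eq:onescale}. Let $\mu$ be an
isotropic log-concave probability measure on $\R^n$, and for $q\gr2$ let $Z_q(\mu)$ be the body
with support function $\theta\mapsto\|\langle\cdot,\theta\rangle\|_{L^q(\mu)}$. These bodies
increase with $q$, and $Z_2(\mu)=B_2^n$. Klartag and E.~Milman \cite{KM} proved that
$\vrad(Z_q(\mu))\gr c\sqrt q$ for $q\ls\sqrt n$. A projection of $Z_q(\mu)$ is the centroid body of
the corresponding marginal, so $v_k^-(Z_q(\mu))\gr c\min(\sqrt q,k^{1/4})$.

Suppose that $2\ls q\ls(n\log(e+n))^{2/5}$, and take $k=\lceil n\log q/\sqrt q\,\rceil\ls n$. Then
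$k\gr cq^2$ and $\beta_k\ls C\sqrt q$, so that $\beta_k/v_k^-(Z_q(\mu))\ls C$. Now
\eqref{eq:onescale} with $r=1$ gives
\[
M(Z_q(\mu))\ls C\sqrt{k/n}\ls C'\,\frac{\sqrt{\log q}}{q^{1/4}}.
\]

\section{Concluding remarks}

Proposition~\ref{prop:position} does not reprove Pisier's theorem, and the growth in part (b) is
much faster than the optimal growth found in \cite{PP}. This costs nothing here, because $\Lambda$
is chosen to match $k$, and larger radii enter only through the geometric series in part (c). The
factor $\log(e+n/k)$ in Theorem~\ref{thm:main} is the degree needed in Lemma~\ref{lem:linear} to
reduce an error of size $\Lambda$ to one of size $\sqrt k$.

If Klartag's bound is replaced by the slicing theorem \cite{KL}, the proof in
Section~\ref{sec:iso} gives $M(K)\ls C\log^2(e+n)/\sqrt n$ for isotropic $K$. This is weaker than
the estimates of \cite{BP} and \cite{BK,Bizeul} by logarithmic factors, and we do not recover those
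estimates.

\end{document}
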